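# Almost Disjoint Families and the Null Ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the almost disjointness number $\mathfrak a$ lie strictly between $\mathfrak b$ and $\operatorname{non}(\mathcal M)$? It can, and no large cardinals are needed: for all regular $\aleph_2\le\kappa\le\mu\le\nu$ it is consistent that $\mathfrak b=\mathfrak d=\kappa$, $\mathfrak a=\mu$ and $\operatorname{cov}(\mathcal N)=\operatorname{non}(\mathcal M)=\mathfrak c=\nu$. A second result concerns the inequality $\mathfrak a\le\mathfrak a_{Sacks}$, which is known to imply the existence of a Sacks-indestructible maximal almost disjoint family. In ZFC, $\operatorname{cov}(\mathcal N)=\operatorname{cof}(\mathcal N)$ implies $\mathfrak a_{Sacks}\le\operatorname{cof}(\mathcal N)$. It follows that $\mathfrak a_{Sacks}<\mathfrak a$ is consistent.

---

To force $\mathfrak b<\mathfrak a$, one must destroy every small maximal almost disjoint (mad) family. The usual methods either make $\mathfrak a=\mathfrak c$, as in [Br1] and [BF], or keep $\operatorname{non}(\mathcal M)$ below $\mathfrak a$, as in the template models of Shelah [Sh] and Brendle [Br2]. Brendle and Fischer [BF] asked whether $\mathfrak b<\mathfrak a<\mathfrak s$ is consistent (see also [FFMM, Question 7.2]). Since $\mathfrak s\le\operatorname{non}(\mathcal M)$, this requires a model of $\mathfrak b<\mathfrak a<\operatorname{non}(\mathcal M)$. This paper constructs such models from ZFC alone. It does not obtain the stronger inequality with $\mathfrak s$.

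The same construction bears on the problem of finding, in ZFC, a mad family which survives Sacks forcing (see [Hr], [BY], [BGHR]). Guzmán, Hrušák, Martínez-Ranero and Ramos-García [GHMR] introduced an invariant $\mathfrak a_{Sacks}$, which measures how soon a recursive construction of such a family can become impossible. A proof of $\mathfrak a\le\mathfrak a_{Sacks}$ would solve the problem [Gu, Proposition 109]. It is shown below that this inequality is not provable. To the author's knowledge, neither consistency result is in the literature.

## 1 Basic Invariants

The invariants $\mathfrak a,\mathfrak b,\mathfrak d,\mathfrak s$, and those of the meager ideal $\mathcal M$ and the null ideal $\mathcal N$, have their usual meanings [Bl]. Recall that $\mathfrak b\le\mathfrak a$, that $\operatorname{add}(\mathcal N)\le\mathfrak b\le\mathfrak d\le\operatorname{cof}(\mathcal N)$, and that $\operatorname{add}(\mathcal N)\le\operatorname{cov}(\mathcal N)\le\operatorname{non}(\mathcal M)\le\operatorname{cof}(\mathcal N)$.

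A *slalom* is a function $\varphi:\omega\to[\omega]^{<\omega}$ with $|\varphi(n)|\le n$. It *captures* $f$ if $f(n)\in\varphi(n)$ for all but finitely many $n$. Finite objects will be identified with natural numbers coding them.

**1.1 Fact** (Bartoszyński; see [BJ, Theorem 2.3.9]). *The least size of a set of functions captured by no single slalom is $\operatorname{add}(\mathcal N)$. The least size of a set of slaloms which between them capture all functions is $\operatorname{cof}(\mathcal N)$.*

**1.2 Definition.** For $B\subseteq{}^{<\omega}2$, let $\pi(B)$ be the set of $x\in{}^\omega2$ with infinitely many initial segments in $B$. Call $B$ *positive* if $\pi(B)$ is uncountable. Then $\mathfrak a_{Sacks}$ is the least size of an almost disjoint family of infinite nonpositive sets such that every positive set has infinite intersection with some member.

A mad family on ${}^{<\omega}2$ extending such a family has no positive member. A countable Borel set acquires no new points in a forcing extension. So the initial segments of any new real form a set almost disjoint from that whole mad family.

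## 2 Results in ZFC — An Upper Bound for $\mathfrak a_{Sacks}$

The family constructed here consists of antichains of ${}^{<\omega}2$, which are certainly nonpositive. The proof uses two devices which appear in Leathrum's work on off-branch families [Le]. Nodes are chosen at random in order to avoid given antichains, and a reserve is kept of nodes incomparable with those already chosen.

**2.1 Lemma.** *If $A_1,\dots,A_k$ are finite antichains, each of size at least $k$, then there are pairwise incomparable nodes $a_i\in A_i$.*

*Proof.* Take a longest node $a$ in their union, say $a\in A_k$. A node of $A_i$ comparable with $a$ is an initial segment of $a$, so there is at most one. Put $a_k=a$, delete these nodes from $A_1,\dots,A_{k-1}$, and use induction. ∎

**2.2 Theorem.** *If $\operatorname{cov}(\mathcal N)=\operatorname{cof}(\mathcal N)$, then $\mathfrak a_{Sacks}\le\operatorname{cof}(\mathcal N)$.*

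*Proof.* Let $\theta=\operatorname{cof}(\mathcal N)$. Let $\Sigma_n$ be the set of sequences $\sigma$ of length $n+1$ with $\sigma(i)<2i+2$ for all $i$. A *scheme* assigns to each $\sigma\in\Sigma_n$, for every $n$, a node $s_\sigma$ and a chain $C_\sigma$ of $2^n$ nodes extending $s_\sigma$. With $s_\emptyset=\emptyset$, it is required that for each $\tau$ the nodes $s_{\tau^\frown j}$ extend $s_\tau$ and are pairwise incomparable.

Every positive $B$ admits a scheme with all $C_\sigma\subseteq B$. Indeed, the $G_\delta$ set $\pi(B)$ contains a perfect set $P$. Choose the $s_\sigma$ in the tree of $P$, and choose $C_\sigma\subseteq B$ along a point of $P$ extending $s_\sigma$.

Write $S|n$ for the restriction of a scheme $S$ to $\Sigma_0\cup\dots\cup\Sigma_n$. Take $\theta$ slaloms as in Fact 1.1, and enlarge each in all possible ways by adding one value at finitely many places. For every scheme $S$, one of the resulting functions $\varphi$ has $S|n\in\varphi(n)$ for *all* $n$. Hence the set of schemes is a union of nonempty sets $\mathcal S_\alpha$, $\alpha<\theta$, such that
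$$|\{S|n:S\in\mathcal S_\alpha\}|\le n+1\quad\text{for all }n.$$

Construct infinite antichains $H_\alpha$ by recursion. At stage $\alpha$, let $D_n=\{S|n:S\in\mathcal S_\alpha\}$. For $c\in D_n$, write $s^c_\sigma$ and $C^c_\sigma$ for the nodes and chains specified by $c$. By recursion on $n$, choose $\sigma_c,\tau_c\in\Sigma_n$ for each $c\in D_n$ so that:

1. if $n>0$, both extend $\tau_{c'}$, where $c'\in D_{n-1}$ is the restriction of $c$;
2. the $2|D_n|$ nodes $s^c_{\sigma_c},s^c_{\tau_c}$ $(c\in D_n)$ are pairwise incomparable.

Condition (1) leaves an antichain of $2n+2$ possibilities for each of at most $2n+2$ nodes, so Lemma 2.1 provides the choices.

A node chosen after step $n$ extends some $s^{c}_{\tau_{c}}$ with $c\in D_n$. Therefore the nodes $s^c_{\sigma_c}$, for $c\in\bigcup_nD_n$, are pairwise incomparable. Any choice of $h_c\in C^c_{\sigma_c}$ thus gives an infinite antichain $H=\{h_c:c\in\bigcup_nD_n\}$. If some $S\in\mathcal S_\alpha$ has all its chains in $B$, then $h_{S|n}\in B$ for every $n$, so $H\cap B$ is infinite.

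Now choose the $h_c$ independently and uniformly at random. For $\beta<\alpha$, the antichain $H_\beta$ meets each chain at most once. So
$$\sum_c\Pr(h_c\in H_\beta)\le\sum_n(n+1)2^{-n}<\infty,$$
and by the Borel–Cantelli lemma $H\cap H_\beta$ is almost surely finite. Since $|\alpha|<\operatorname{cov}(\mathcal N)$, one choice works for all $\beta<\alpha$. Let $H_\alpha$ be the resulting antichain. Then $\{H_\alpha:\alpha<\theta\}$ is a family as in Definition 1.2. ∎

## 3 Templates

For the rest of the paper, $V\models GCH$, and $\aleph_2\le\kappa\le\mu$ are regular cardinals. Iteration along templates is due to Shelah [Sh] and was developed by Brendle [Br3] and Mejía [Me]. The formulation below follows [FM, Section 3].

**3.1 Definition.** A *template* is a linear order $L$ together with, for each $x\in L$, a family $\mathcal I_x$ of subsets of $L_x=\{z:z<x\}$, such that:

1. $\mathcal I_x$ contains $\emptyset$, is closed under finite unions and intersections, and covers $L_x$;
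2. $\mathcal I_x\subseteq\mathcal I_y$ when $x<y$;
3. $\bigcup_x\mathcal I_x$ is well-founded under inclusion.

A set is *small at $x$* if it is contained in a member of $\mathcal I_x$. Any $X\subseteq L$ is a template, with the traces of the families $\mathcal I_x$ for $x\in X$. An *isomorphism* is an order isomorphism $f$ such that $A$ is small at $x$ if and only if $f[A]$ is small at $f(x)$.

Let $\mathbb{LOC}$ be localization forcing, which adds a slalom capturing all ground model functions. Its iteration $\mathbb P_X$ along $X\subseteq L$ is defined by recursion. A nonempty condition is a finite function $p$ with domain contained in $X$. If $x=\max\operatorname{dom}p$, then for some $A\subseteq X$ small at $x$, the rest of $p$ belongs to $\mathbb P_A$ and $p(x)$ is a $\mathbb P_A$-name for a condition in $\mathbb{LOC}$. The ordering is defined by the same recursion.

**3.2 Fact** ([Br3], [Me, Section 4]; see [FM, Section 3]).

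1. *Each $\mathbb P_X$ is ccc, and is a complete suborder of $\mathbb P_Y$ when $X\subseteq Y$.*
2. *Every condition of $\mathbb P_L$ lies in $\mathbb P_X$ for some countable $X$. Every name for a real is equivalent to a $\mathbb P_X$-name for some countable $X$.*
3. *If $X$ is small at $x$, then $\mathbb P_{X\cup\{x\}}=\mathbb P_X*\dot{\mathbb{LOC}}$.*

Write $\varphi_x$ for the generic slalom at $x$. Two further properties follow by induction along the definition. First, the definition refers only to the order and the small sets. So an isomorphism $X\to Y$ induces an isomorphism $\mathbb P_X\to\mathbb P_Y$, compatibly with composition and restriction. Second, for countable $X$ there are, up to equivalence, at most $\aleph_1$ conditions in $\mathbb P_X$ and at most $\aleph_1$ names for reals.

The template used here is a variant of Shelah's. Call a nonempty template a *pattern* if both its underlying set and $\bigcup_x\mathcal I_x$ are countable. There are $\aleph_1$ patterns up to isomorphism. List them as $\langle\Pi_\zeta:\zeta<\mu\rangle$, with each occurring unboundedly often.

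**3.3 Definition.** Let $\Lambda$ be the set of eventually zero sequences $t\in{}^\omega\mu$ with $t(0)<\kappa$. If $s$ and $t$ first differ at $n$, put $s<t$ when either $n$ is even and $s(n)<t(n)$, or $n$ is odd and $s(n)>t(n)$.

The *block* $T_t$ is a copy of $\Pi_\zeta$, where $\zeta$ is the last nonzero entry of $t$, or $0$ if there is none. Denote the families of this pattern by $\mathcal J_z$, for $z\in T_t$. Let $L$ be the ordered sum of the blocks $T_t$, $t\in\Lambda$. The *row* of $T_t$, and of its points, is $t(0)$. Let $L^\xi$ be the set of points of row less than $\xi$.

For $x\in T_t$, let $\mathcal I_x$ consist of the finite unions of sets of the following kinds: $L^\xi$ with $\xi\le t(0)$; $T_s$ with $s<t$; and members of $\mathcal J_z$ with $z\le x$.

**3.4 Lemma.** *$L$ is a template of size $\mu$, and each nonempty countable subset of $L$ is a pattern. For $x\in T_t$, a set $A\subseteq L_x$ is small at $x$ if and only if*

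$(*)$ *$A$ meets only finitely many blocks in the row of $x$, and $A\cap T_t$ is small at $x$ in the pattern $T_t$.*

*Proof.* The intersection of two generating sets is again one, and conditions (1) and (2) of Definition 3.1 follow. A member of $\bigcup_x\mathcal I_x$ consists of some $L^\xi$ together with pieces of finitely many further blocks. Each piece is a whole block or a member of some $\mathcal J_z$. Since every row has infinitely many blocks, $\xi$ is uniquely determined. In a decreasing sequence of such sets, first $\xi$ stabilizes, then the finite set of blocks, and then each piece. This gives (3).

A countable set meets countably many rows and blocks, so the generating sets have only countably many traces on it. The description $(*)$ is immediate from the definition. ∎

## 4 Copying Names

Let $\mathbb B_K$ be the measure algebra on $2^K$. The next result adapts Shelah's isomorphism-of-names argument [Sh] so that random reals can be added after the template iteration.

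**4.1 Theorem.** *Let $\nu$ be either $0$ or a cardinal $\ge\mu$. Then $\mathbb P_L*\dot{\mathbb B}_\nu$ forces that there is no mad family of size $\lambda$ with $\aleph_2\le\lambda<\mu$.*

*Proof.* For $X\subseteq L$ and $K\subseteq\nu$, the forcing $\mathbb Q_{X,K}=\mathbb P_X*\dot{\mathbb B}_K$ is completely embedded in $\mathbb Q_{L,\nu}$, since maximal antichains of a measure algebra remain maximal in larger models. An isomorphism of $X$, together with a bijection of $K$, induces an isomorphism of $\mathbb Q_{X,K}$. Regard $L$ and $\nu$ as disjoint.

Let $\langle\dot a_\alpha:\alpha<\lambda\rangle$ be forced to be a sequence of infinite, pairwise almost disjoint sets. It suffices to find a name for an infinite set almost disjoint from all of them. There is no loss in working below the trivial condition. The slaloms $\varphi_x$ are distinct, so an almost disjoint family of size $\lambda$ is forced to exist, and names can be mixed.

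Choose countable sets $S_\alpha\subseteq\Lambda$ and $K_\alpha\subseteq\nu$ such that $\dot a_\alpha$ is a $\mathbb Q_{X_\alpha,K_\alpha}$-name, where $X_\alpha=\bigcup_{t\in S_\alpha}T_t$. For large $\chi$, take $M\prec H(\chi)$ of size $\aleph_1$, closed under countable sequences and containing the template, the cardinals above and these three sequences. Fix an index in $\lambda\setminus M$, and write $S,X,K,\dot a$ for the objects with that index. Put $R=S\cap M$ and $K'=K\cap M$. Both belong to $M$.

*Step 1: dividing the support.* For $t\in S\setminus R$, let $n$ be least with $t(n)\notin M$, and put
$$u=t{\restriction}n,\qquad \delta=\sup(M\cap t(n)),\qquad \gamma=\min\{\zeta\in M:\zeta>t(n)\}.$$
Then $u\in M$, $\delta\le t(n)<\gamma$, and $[\delta,\gamma)$ misses $M$. Since $M$ is closed under successors and countable suprema, $\delta$ has uncountable cofinality.

Partition $S\setminus R$ according to these data into countably many pieces $S^i$, with data $n_i,u_i,\delta_i,\gamma_i$. Let $X^i$ be the union of the blocks indexed by $S^i$.

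*Step 2: the copy.* Choose $0<\varepsilon<\mu$ above all entries of all sequences in $\bigcup_\alpha S_\alpha$. Define a map $f$ on $X\cup K$ as follows.

- On $K'$, and on the blocks indexed by $R$, it is the identity.
- It maps $K\setminus K'$ injectively into $\nu\setminus\bigcup_\alpha K_\alpha$. This is possible by the assumption on $\nu$.
- If $n_i>0$ and $t\in S^i$, it maps $T_t$ canonically onto $T_{t^*}$, where
$$t^*=u_i{}^\frown\langle\delta_i,\varepsilon,t(n_i),t(n_i+1),\dots\rangle.$$
 The sequences $t$ and $t^*$ have the same row and the same last nonzero entry. Since the entries are shifted by two places, the order on $S^i$ is preserved.
- If $n_i=0$, choose $\varepsilon_i\ge\varepsilon$ with $\Pi_{\varepsilon_i}$ isomorphic to $X^i$. Then $f$ maps $X^i$ isomorphically onto the single block indexed by $\langle\delta_i,\varepsilon_i,0,0,\dots\rangle$.

It will be shown that $f$ is an isomorphism onto its image, and that $f(\dot a)$ is forced to be almost disjoint from each $\dot a_\beta$. Fix $\beta<\lambda$.

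*Step 3: reflection.* For each $i$, choose $\eta_i\in M\cap\delta_i$ so that no sequence in $S\cup S_\beta$ has an entry in $[\eta_i,\delta_i)$. Let
$$W_i=\{t\in\Lambda:t{\restriction}n_i=u_i,\ \eta_i\le t(n_i)<\gamma_i\}.$$
Then $S^i\subseteq W_i$, and the sequence of these sets belongs to $M$.

The sets $W_i$ miss $R$ and are pairwise disjoint. To see this, note that if an entry of a member of $S$ lies in $M$, then it is outside $[\eta_i,\gamma_i)$. This deals with $R$, and with $W_i\cap W_j$ when $n_i<n_j$. The only other case to check is $u_i=u_j$ and, say, $\gamma_j<\gamma_i$. Here $\gamma_j<\delta_i$, so $t(n_j)<\eta_i$ for $t\in S^j$. Since $\eta_i\in M$, this gives $\gamma_j\le\eta_i$.

Consider the structure consisting of the pattern $X$, its division into blocks and into the pieces $X^i$, the set $K$, and the name $\dot a$. Add constants for the points of $K'$ and of the blocks indexed by $R$. There are only $\aleph_1$ isomorphism types of such structures, so the type of this one is in $M$. Also $K_\beta\cap M\in M$, and this set is disjoint from $K\setminus K'$.

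By elementarity, there are $\alpha\in M\cap\lambda$ with $\alpha\ne\beta$, and an isomorphism $g:X\cup K\to X_\alpha\cup K_\alpha$, such that:

- $g$ fixes the constants, maps blocks onto blocks, and takes $\dot a$ to $\dot a_\alpha$;
- the blocks of $g[X^i]$ have indices in $W_i$;
- $K_\alpha\setminus K'$ is disjoint from $K_\beta\cap M$.

Since $\alpha\in M$, the sets $S_\alpha$ and $K_\alpha$ are contained in $M$. So $K_\alpha\setminus K'$ is disjoint from $K_\beta$, and each block $T_t$ of $g[X^i]$ has $\eta_i\le t(n_i)<\delta_i$.

*Step 4: comparison.* Let
$$U_i=\{t\in W_i:\ t(n_i)<\delta_i,\ \text{ or }\ t(n_i)=\delta_i\text{ and }t(n_i+1)\ge\varepsilon\}.$$
The order on $\Lambda$ runs in opposite directions at places $n_i$ and $n_i+1$, so $U_i$ is convex. These sets are pairwise disjoint and miss $R\cup S_\beta$. Moreover, $U_i$ contains the indices of all blocks of both $g[X^i]$ and $f[X^i]$.

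Let $h$ be $f\circ g^{-1}$ on $X_\alpha\cup K_\alpha$ and the identity on $X_\beta\cup K_\beta$. By the preceding remarks, $h$ is well defined and injective, and it preserves the order of $Y=X_\alpha\cup X_\beta$. It remains to check smallness. Let $x\in Y$ and $A\subseteq Y\cap L_x$.

Suppose first that $x\in g[X^i]$ with $n_i=0$. Then $U_i$ includes all the rows in $[\eta_i,\delta_i)$. So $A\setminus g[X^i]$ and its image under $h$ both lie in $L^{\eta_i}$, which is small at $x$ and at $h(x)$. On $g[X^i]$ itself, $h$ is an isomorphism. Hence $A$ is small at $x$ if and only if $h[A]$ is small at $h(x)$.

Otherwise, the row $\xi$ of $x$ meets no $g[X^j]$ with $n_j=0$. So $h$ maps the blocks of $Y$ in row $\xi$ isomorphically onto distinct blocks in row $\xi$. The set $h[Y]$ has at most one further block in that row, namely $f[X^j]$ if $n_j=0$ and $\delta_j=\xi$. One extra block does not affect $(*)$, so the same equivalence holds.

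Thus $h$ is an isomorphism, and so is $f=h\circ g$. The name $\dot a^*=f(\dot a)$ is therefore defined, does not depend on $\beta$, and is forced to be infinite. The isomorphism induced by $h$ takes the pair $(\dot a_\alpha,\dot a_\beta)$ to $(\dot a^*,\dot a_\beta)$. Since $\alpha\ne\beta$, it is forced that $\dot a^*\cap\dot a_\beta$ is finite. ∎

## 5 Localization — $Con(\mathfrak a_{Sacks}<\mathfrak a)$

Let $G$ be $\mathbb P_L$-generic over $V$. Write $V_X=V[G\cap\mathbb P_X]$ for $X\subseteq L$. Localization forcing has been iterated along templates before (see [FT]), and no novelty is claimed for the constellation in the next theorem.

**5.1 Theorem.** *In $V[G]$, $\operatorname{add}(\mathcal N)=\operatorname{cof}(\mathcal N)=\kappa$ and $\mathfrak a=\mathfrak c=\mu$.*

*Proof.* By Fact 3.2, any fewer than $\kappa$ reals all belong to some $V_{L^\xi}$. If $x$ has row $\xi$, then $\varphi_x$ captures every function in that model. So $\operatorname{add}(\mathcal N)\ge\kappa$, and one slalom from each row witnesses $\operatorname{cof}(\mathcal N)\le\kappa$.

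Counting names gives $\mathfrak c\le\mu$. Finally $\mathfrak a\ge\mathfrak b=\kappa\ge\aleph_2$, so Theorem 4.1 with $\nu=0$ gives $\mathfrak a\ge\mu$. ∎

**5.2 Corollary.** $Con(\mathfrak a_{Sacks}<\mathfrak a=\mathfrak c)$.

*Proof.* Take $\kappa<\mu$. In $V[G]$, $\operatorname{cov}(\mathcal N)=\operatorname{cof}(\mathcal N)=\kappa$, so $\mathfrak a_{Sacks}\le\kappa$ by Theorem 2.2. ∎

## 6 Random Reals — $Con(\mathfrak b<\mathfrak a<\operatorname{non}(\mathcal M))$

By Theorem 4.1, adding many random reals to $V[G]$ does not lower $\mathfrak a$. To see that it does not raise $\mathfrak a$, a mad family of $V[G]$ must be preserved. The link between random-indestructibility and density ideals is well known (see [BGHR]). The work lies in finding a suitable family when $\operatorname{cof}(\mathcal N)<\mathfrak a$.

**6.1 Definition.** A *test* is a sequence $m=\langle m_n:n<\omega\rangle$ of probability measures on $\omega$, where $m_n$ is concentrated on a finite subset of $\omega\setminus n$. A set $A$ is *$m$-null* if $m_n(A)\to0$. Put $\|A\|_m=\sup_nm_n(A)$. For a slalom $\varphi$, with the members of each $\varphi(k)$ read as finite subsets of $\omega$, define
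$$Z(m,\varphi)=\omega\setminus\bigcup_k\bigcup\{E\in\varphi(k):\|E\|_m\le4^{-k}\}.$$

**6.2 Lemma.** *The set $Z(m,\varphi)$ is infinite and not $m$-null. If $m$ belongs to an inner model $N$ and $\varphi$ captures all functions in $N$, then $Z(m,\varphi)$ is almost disjoint from every $m$-null set in $N$.*

*Proof.* For each $n$, the set removed from $\omega$ has $m_n$-measure at most $\sum_kk4^{-k}=4/9$. This proves the first assertion.

Let $A\in N$ be $m$-null. For each $k$, only finitely many $n$ have $m_n(A)>4^{-k}$. So in $N$ there is an increasing sequence $\langle l_k:k<\omega\rangle$ with $\|A\setminus l_k\|_m\le4^{-k}$. The slalom $\varphi$ captures the function $k\mapsto A\cap[l_k,l_{k+1})$. Hence all but finitely many of these pieces of $A$ are disjoint from $Z(m,\varphi)$. ∎

**6.3 Theorem.** *In $V[G]$ there is a mad family which remains maximal after forcing with any $\mathbb B_\nu$.*

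*Proof.* Work in $V[G]$. Choose one point from each block with an index $\langle\xi,0,\zeta,0,0,\dots\rangle$, where $\xi<\kappa$ and $\zeta<\mu$. These points form a well-ordered subset of $L$ with $\mu$ points in each row. There are $\mu$ tests. Assign distinct such points $x(m)$ to the tests, so that $m\in V_{L^\xi}$ where $\xi$ is the row of $x(m)$.

Begin with a partition of $\omega$ into infinitely many infinite sets, taken from $V$. Treat the tests in the order of their points. On reaching $m$, add $Z(m,\varphi_{x(m)})$ to the family if all the members so far are $m$-null. Otherwise add nothing. Let $\mathcal A$ be the resulting family. By Lemma 6.2, for every test $m$ some member of $\mathcal A$ is not $m$-null.

The family $\mathcal A$ is almost disjoint. Suppose a set is added for $m$, and let $x=x(m)$ have row $\xi$. An earlier member $A$ is $m$-null. It either lies in $V$, or equals $Z(m',\varphi_{x'})$ for some $x'=x(m')<x$. In the first case $A,m\in V_{L^\xi}$, and in the second $A,m\in V_{L^\xi\cup\{x'\}}$. Both $L^\xi$ and $L^\xi\cup\{x'\}$ are small at $x$, so Lemma 6.2 applies. The decision to add $A$ may depend on all of $G$, but only the set $A$ itself needs to belong to the smaller model.

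Now suppose that $p\in\mathbb B_\nu$ forces $\dot Y$ to be infinite and almost disjoint from every member of $\mathcal A$. Let $\Pr$ be the measure conditioned on $p$. For each $n$, take the distribution of $\min(\dot Y\setminus n)$ and condition it on a finite subset of $\omega\setminus n$ of probability at least $1/2$. This defines a test $m\in V[G]$. For every $A\in\mathcal A$,
$$m_n(A)\le2\Pr(\dot Y\cap A\not\subseteq n)\longrightarrow0.$$
So every member of $\mathcal A$ is $m$-null, a contradiction. ∎

**6.4 Corollary.** *Assume GCH, and let $\aleph_2\le\kappa\le\mu\le\nu$ be regular. There is a ccc extension in which*
$$\mathfrak b=\mathfrak d=\kappa,\qquad\mathfrak a=\mu,\qquad\operatorname{cov}(\mathcal N)=\operatorname{non}(\mathcal M)=\mathfrak c=\nu.$$
*In particular, if ZFC is consistent, then so is ZFC together with $\mathfrak b<\mathfrak a<\operatorname{non}(\mathcal M)$.*

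*Proof.* Force with $\mathbb P_L*\dot{\mathbb B}_\nu$. In $V[G]$ there is a scale of length $\kappa$. It remains a scale, because measure algebras are ${}^\omega\omega$-bounding. As usual, the $\nu$ random reals give $\operatorname{cov}(\mathcal N)=\mathfrak c=\nu$ [Bl], and hence $\operatorname{non}(\mathcal M)=\nu$.

Since $\mathfrak a\ge\mathfrak b\ge\aleph_2$, Theorem 4.1 gives $\mathfrak a\ge\mu$. The family of Theorem 6.3 has size at most $\mathfrak c^{V[G]}=\mu$ and is still maximal, so $\mathfrak a=\mu$. ∎

When $\kappa<\mu$, the restriction $\kappa\ge\aleph_2$ cannot be dropped, since Pelayo Gómez [PG] has shown that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$.

## 7 Open Questions

The random reals make $\mathfrak s=\aleph_1$ in the models of Corollary 6.4. So the construction does not answer the following form of the question of Brendle and Fischer.

**7.1 Question.** Is $\mathfrak b<\mathfrak a<\mathfrak s$ consistent relative to ZFC alone?

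Nor does Corollary 5.2 give a model without Sacks-indestructible mad families. A mad family destroyed by Sacks forcing is destroyed by every new real [Hr], [BY], so the family of Theorem 6.3 is itself Sacks-indestructible. Theorem 2.2 also leaves room for improvement.

**7.2 Question.** Is $\mathfrak a_{Sacks}\le\operatorname{cof}(\mathcal N)$ provable in ZFC? Is $\aleph_1=\mathfrak a_{Sacks}<\mathfrak a$ consistent?
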